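\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}
\begin{document}

\title{Permanent Collective Oscillations of Weakly Coupled Logarithmic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean field of a lattice of unbounded chaotic maps $b+\ln|x|$ is proved to oscillate with period two for all time in the limit of long-range coupling. To leading order in $1+b$, the oscillation is stable in the window of couplings $(1+b)/3<\epsilon<1+b$, and its amplitude is found in closed form. The result includes one-dimensional rings with slowly decaying interactions in the thermodynamic limit.
\end{abstract}
\maketitle

Spatial averages in large lattices of chaotic maps often fail to become stationary. Such nontrivial collective behavior has been observed with both global \cite{Kaneko} and local \cite{Chate} coupling. Cosenza \cite{Cosenza} found numerically that it needs neither separated chaotic bands nor periodic windows. A ring of logarithmic maps, which have neither, displays a collective period two, and he attributed this to the unstable fixed point of the map. Collective periodic states were later seen in simulations of the same maps with global coupling \cite{Gonzalez}. To our knowledge, these observations have not been proved in any regime, and neither the critical coupling nor the amplitude has been calculated.

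This letter gives a proof and a calculation for long-range coupling near the onset of local chaos. We consider
\begin{equation}
x_{t+1}(i)=(1-\epsilon)f(x_t(i))+\epsilon\sum_{j=1}^N W_{ij}f(x_t(j)),\qquad f(x)=b+\ln|x|,
\label{cml}
\end{equation}
where $W$ is symmetric and nonnegative, with zero diagonal and unit row sums. The ring of Ref.~\cite{Cosenza} has $W_{i,i\pm1}=1/2$. We treat the limit $w=\max W_{ij}\to0$. It includes the limit $N\to\infty$ of a ring with $W_{ij}\propto{\rm dist}(i,j)^{-\alpha}$, $0\le\alpha\le1$, as well as rings of large interaction range and nearest-neighbor lattices of large dimension. The mean field $S^W_t=N^{-1}\sum_i x_t(i)$ will be shown to converge to the sequence $S_t$ defined by
\begin{equation}
x_{t+1}=(1-\epsilon)f(x_t)+\epsilon S_{t+1},\qquad S_{t+1}={\rm E}\,f(x_t).
\label{limit}
\end{equation}

The fixed point $x=-1$ of $f$ loses stability at $b=-1$, where chaos sets in through type-III intermittency \cite{Kawabe}. We put
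\[
b=-1+\delta,\qquad \epsilon=\kappa\delta,\qquad u=1+x/(1-\epsilon).
\]
Let $P_\zeta(u)=|\im\zeta|/(\pi|u-\zeta|^2)$ be the Cauchy density with pole $\zeta$. The initial values are independent, and $u_0$ has density
\begin{equation}
\rho_0(u)=\psi(\varphi)P_{\zeta_0}(u),\qquad e^{i\varphi}=\frac{u-\zeta_0}{u-\bar\zeta_0},\qquad \zeta_0=\sqrt{6\delta}\,Z_0,\quad \im Z_0>0 .
\label{init}
\end{equation}
Here $\psi$ is any function of mean one on the circle with $\sigma=\|\psi-1\|_{C^n}\le1/2$. The integer $n$ and the real number $\chi$ below are absolute constants, fixed in the proof.

\medskip\noindent{\it Theorem.}
(a) Let $1/3<\kappa<1$ and $\re Z_0>0$. There is $\sigma_0>0$ such that, for every $\eta>0$, there are $\delta_0,\tau_0>0$ with
\begin{equation}
\Big|\,S_t+1-\chi\sqrt{\tfrac32(\epsilon+\delta)}-(-1)^t\sqrt{\tfrac32(3\epsilon-\delta)}\,\Big|\le\eta\sqrt\delta
\label{main}
\end{equation}
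for all $0<\delta<\delta_0$, $\sigma\le\sigma_0$ and $t\ge\tau_0/\delta$.

(b) The window is sharp. For $0\le\kappa<1/3$ and $Z_0$ near $i\sqrt{1-2\kappa}$, $S_t$ approaches the constant $-1+\chi\sqrt{6(\delta-2\epsilon)}$ in the same sense. For $\kappa>1$ the period-two state is unstable, in the sense specified after Eq.~(\ref{lyap}).

(c) For fixed $\delta$, $\epsilon<1/2$ and $t\ge1$, ${\rm E}|S^W_t-S_t|\to0$ as $w\to0$, uniformly in $N$ and $W$.
\medskip

We first regard a site as a driven map, as in Ref.~\cite{Parravano}. Let $\rho_t$ and $U_t$ be the density and the mean of $u_t$. Then $S_t=(1-\epsilon)(U_t-1)$, and Eq.~(\ref{limit}) becomes
\begin{align}
u_{t+1}&=\beta_t+\ln|1-u_t|,\label{driven}\\
\beta_t&=\delta+\ln(1-\epsilon)-\epsilon+\epsilon U_{t+1}.\label{self}
\end{align}
For the moment we ignore Eq.~(\ref{self}) and take the drive $\beta_0,\dots,\beta_{T-1}$ as given. The idea is to compare $\rho_t$ with a single complex orbit,
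\[
\zeta_{t+1}=F_t(\zeta_t),\qquad F_t(\xi)=\beta_t+\Log(1-\xi),\qquad \theta_t=|\im\zeta_t| .
\]
The map $F_t$ sends the half-plane $H_t=\{(-1)^t\im\xi>0\}$ injectively into $H_{t+1}$, and $|\im F_t|<\pi$. We call the drive {\it admissible} if, up to time $T$,
\[
|\beta_t|\le M\delta,\qquad |\zeta_t|\le M\sqrt\delta,\qquad \theta_t\ge\sqrt\delta/M .
\]
Below, $\delta$ is small. The positive constants $C,c$ may depend on $M$, but not on $\delta$, $T$ or the admissible drive.

The inverse branches of Eq.~(\ref{driven}) are $g_t(y)=1-e^{y-\beta_t}$ and $k_t(y)=1+e^{y-\beta_t}$. With $\theta=\theta_{t+1}$ and $a=y-\re\zeta_{t+1}$, substitution of $1-\zeta_t=e^{\zeta_{t+1}-\beta_t}$ gives
\begin{equation}
|g_t'(y)|\,P_{\zeta_t}(g_t(y))=\frac{\sin\theta}{2\pi(\cosh a-\cos\theta)}
\le\frac\theta2\cot\frac\theta2\;P_{\zeta_{t+1}}(y)\le e^{-\theta^2/12}P_{\zeta_{t+1}}(y).
\label{expand}
\end{equation}
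Here we used $2(\cosh a-\cos\theta)\ge a^2+4\sin^2(\theta/2)$. For $k_t$ the cosine changes sign, so the same bound holds. Thus the map (\ref{driven}) expands the angle $2\arg(u-\zeta_t)$ by at least $e^{\theta^2/12}$, everywhere and at every step.

Write $\Phi_{s,t}=F_{t-1}\circ\dots\circ F_s$ and $G_{s,t}=g_s\circ\dots\circ g_{t-1}$. We use two classical facts about a univalent function $\Phi$ \cite{Duren}. On a half-plane, Koebe's distortion theorem states that $|\Phi'(\xi)\im\xi|\le e^{2D}|\Phi'(\xi')\im\xi'|$, where $D$ is the hyperbolic distance between $\xi$ and $\xi'$. On the unit disk, Littlewood's inequality states that the Taylor coefficients satisfy $|c_j|\le ej|c_1|$.

\medskip\noindent{\it Lemma 1.} For $m=t-s\ge1$, $\xi\in H_s$ and $y\in[\frac12,1]$,
\begin{gather}
|\Phi_{s,t}'(\zeta_s)|\le Ce^{-c\delta m},\qquad
|\Phi_{s,t}'(\xi)|\le Cm^{-7/5}(1+|\xi|^2)^2|\im\xi|^{-3},\label{fwd}\\
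|G_{s,t}'(y)|\le Cm^{-7/5},\qquad c/m\le|G_{s,t}(y)-\zeta_s|^2\le C,\qquad |G^{(r)}_{s,t}(y)|\le C_r|G_{s,t}'(y)| .\label{bwd}
\end{gather}

\noindent{\it Proof.} Since $|1-\zeta_r|=\theta_r/\sin\theta_{r+1}$, we have $|\Phi'_{s,t}(\zeta_s)|=(\theta_t/\theta_s)\prod_{r=s+1}^t(\sin\theta_r/\theta_r)$. This gives the first bound.

Let $d$ be the displacement of a point from the orbit $\zeta$. One step replaces $d$ by $\Log[1-d/(1-\zeta_r)]$. As $\zeta_r+\zeta_{r+1}=O(\delta)$, two steps act as
\begin{equation}
d\mapsto d\,[1+d^2/6+O(E)],\quad\mbox{with derivative } 1+d^2/2+O(E),\qquad E=\delta+\sqrt\delta\,|d|+|d|^3 .
\label{normal}
\end{equation}
Two inverse steps act in the same way, with $d^2$ replaced by $-d^2$. Fix a small $\nu>0$. Choose $r_0$ small and $R\gg M$ so that the error terms are at most $\nu|d|^2$ in the annulus $R\sqrt\delta\le|d|\le r_0$. There $\omega=d^{-2}$ changes by $\mp\frac13+O(\nu)$ in each double step, the upper sign being for forward motion.

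Start the forward orbit at $(-1)^sir_0/2$. The backward orbit of $y$ reaches $c\le|d|\le r_0/2$ after a fixed number of steps, and we count its double steps from there. Indeed, for $\beta=0$ we have $0<g(g(y))<y$ on $(0,1]$, because $e^y-1<-\ln(1-y)$. In both cases
\[
\omega_j=\mp(|\omega_0|+j/3)(1+O(\nu))\qquad\mbox{for } j\le j_0=\lfloor1/(2R^2\delta)\rfloor .
\]
The $j$th double step then has derivative $1-(1+O(\nu))/(2|\omega_0|+2j/3)$. The product of the first $j$ of these is at most $Cj^{-3/2+O(\nu)}\le Cj^{-7/5}$.

At $j=j_0$, $|d|$ is of order $\sqrt\delta$. Suppose that $m'$ steps remain. In the forward case $d$ is nearly imaginary, so the point lies at a bounded hyperbolic distance from $\zeta$. By Koebe's theorem and the first bound, the remaining steps contribute $Ce^{-c\delta m'}$. In the backward case $d$ is nearly real whenever it is in the annulus, so $|d|$ decreases there and stays below $C\sqrt\delta$. Equation~(\ref{expand}) then gives the same factor. Since $\delta^{7/5}e^{-c\delta m'}\le Cm^{-7/5}$, both derivatives are at most $Cm^{-7/5}$. Koebe's theorem extends the forward estimate to all $\xi$.

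The bounds on $|G_{s,t}-\zeta_s|$ follow from the formula for $\omega_j$ and, beyond $j_0$, from $\theta_s\le|d|\le C\sqrt\delta$. Finally, $\ln|G'_{s,t}|=\sum_{r=s}^{t-1}(G_{r+1,t}-\beta_r)$. As $m^{-7/5}$ is summable, the last bound in (\ref{bwd}) follows by induction on the order of the derivative. $\square$
\medskip

The same argument applies to the critical map, with $\delta=\beta_t=\zeta_t=0$, for which the annulus reaches the origin. In that case we write $g$, $k$ and $\Phi_m=\Phi_{0,m}$, and we also obtain $\Phi_m(ir_0/2)\to0$.

We next control the sites with $u>1$, that is, $x>0$. Their density in the variable $v=1/u$ is $p_t(v)=v^{-2}\rho_t(1/v)$. One step later they have density
\begin{equation}
q_{t+1}(y)=k_t'(y)\rho_t(k_t(y))=v(1-v)p_t(v),\qquad v=1/k_t(y).
\label{q}
\end{equation}
Iterating $\rho_{t+1}=q_{t+1}+|g_t'|\,\rho_t\circ g_t$ yields
\begin{equation}
\rho_t=\sum_{r=1}^t|G_{r,t}'|\,q_r\circ G_{r,t}+|G'_{0,t}|\,\rho_0\circ G_{0,t}.
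\label{rho}
\end{equation}
Restricted to $u>1$, this is a renewal equation on $[0,1]$,
\begin{equation}
p_t=\sum_{j=0}^{t-1}|\Gamma_{t,j}'|\,p_{t-1-j}\circ\Gamma_{t,j}+a_t,\qquad
\Gamma_{t,j}(v)=\frac1{k_{t-1-j}(G_{t-j,t}(1/v))},
\label{renewal}
\end{equation}
where $a_t=|\Theta'|\psi(\Theta)/2\pi$ and $\Theta(v)=2\arg[G_{0,t}(1/v)-\zeta_0]$.

The function $G_{t-2,t}(1/v)$ maps $[0,1]$ smoothly into $[\frac12,1]$, so Eq.~(\ref{bwd}) applies to the steps that follow. The $r$th derivative of $\arg(y-\zeta_0)$ is bounded by $C_r\theta_0|y-\zeta_0|^{-r-1}$. The chain rule therefore gives
\begin{equation}
\|\Gamma'_{t,j}\|_{C^n}\le C(1+j)^{-7/5},\qquad \|a_t\|_{C^n}\le C\sqrt\delta\,(1+t)^{-2/5}.
\label{branches}
\end{equation}
The cases $j\le1$ and $t\le1$ are immediate from the explicit formulas.

As $\delta\to0$, $\Gamma_{t,j}$ converges smoothly to $\Gamma_j(v)=1/k(g^j(1/v))$. In the variable $1/y$, the derivatives of $g$ and $k$ have moduli $(y/2)^2/\sinh^2(y/2)\le1$ and $(y/2)^2/\cosh^2(y/2)\le\frac12$. Hence $|\Gamma_j'|\le\frac12$, and we fix $n\ge4$ such that $\sum_j\|\Gamma_j'\|_\infty^{n+1}\le\frac14$. By dominated convergence, the corresponding sum for $\Gamma_{t,j}$, with the supremum also taken over $t$, is at most $\frac12$ for small $\delta$.

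Differentiate Eq.~(\ref{renewal}) $n$ times, in the manner of Lasota and Yorke \cite{LY}. The terms containing $p^{(n)}$ have total weight at most $\frac12$. The others are absorbed by the interpolation inequality $\|p\|_{C^{n-1}}\le\eta\|p^{(n)}\|_\infty+C_\eta\|p\|_{L^1}$. We obtain
\begin{equation}
\max_{t\le T}\|p_t\|_{C^n}\le C(Q+\sqrt\delta),\qquad Q=\max_{t\le T}\|p_t\|_\infty .
\label{LY}
\end{equation}
The possible limits of these densities are identified by adapting the renewal argument of Ref.~\cite{EFP}.

\medskip\noindent{\it Lemma 2.} There is a continuous probability density $h$ on $[0,1]$, positive on $(0,1]$, with the following property. Every bounded, uniformly Lipschitz solution $(p_t)_{t\le0}$ of
\begin{equation}
p_t=\sum_{j\ge0}|\Gamma_j'|\,p_{t-1-j}\circ\Gamma_j
\label{critical}
\end{equation}
has the form $p_t=\lambda h$, with $\lambda$ independent of $t$.

\noindent{\it Proof.} Since $g^j(y)\to0$ uniformly in $y$, the intervals $g^j((1,\infty))$ tile the line up to a countable set. The images of the $\Gamma_j$ therefore tile $[0,1]$ in the same way, and the operator $p\mapsto\sum_j|\Gamma_j'|\,p\circ\Gamma_j$ preserves integrals. By the estimate leading to (\ref{LY}), its iterates on the constant function $1$ are bounded in $C^n$. A limit point of their averages is an invariant density $h$.

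As the $\Gamma_j$ are contractions, the images of any point under their compositions are dense. A zero of $h$ in $(0,1]$ would propagate to all these images, so $h>0$ there.

For $j\ge1$ the image of $\Gamma_j$ lies in $I=[\frac14,1]$. Substitute Eq.~(\ref{critical}) repeatedly into its own $j=0$ term. The remainder vanishes because $|\Gamma_0'|\le\frac12$. Thus, for any bounded solution, $p_t(v)/h(v)$ is a weighted average of values of $p_s/h$ on $I$, with $s<t$.

Apply this to the solution $\Delta_t=p_t-p_{t-1}$, and suppose that $A=\sup\Delta_t(v)/h(v)$ is positive. After shifting time and taking a limit, we may assume that the supremum is attained at $t=0$ and some $v_*\in I$. Equation~(\ref{critical}) then forces $\Delta_{-m}=Ah$ at every point $\Gamma_{j_l}\circ\dots\circ\Gamma_{j_1}(v_*)$ with $m=\sum_i(j_i+1)$. We can fix $j_2,\dots,j_l$ so that this point is as close to $1$ as we wish, whatever the value of $j_1$. Hence $\Delta_{-m}(1)\ge Ah(1)/2$ for all large $m$, which contradicts the boundedness of $p$.

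So $\Delta\le0$, and likewise $\Delta\ge0$. The solution is therefore stationary. The maximum of $p/h$ propagates to a dense set, so this ratio is constant. $\square$
\medskip

We can now show that the mean of the driven ensemble follows the complex orbit for arbitrarily long times.

\medskip\noindent{\it Lemma 3.} For an admissible drive and $1\le t\le T$,
\begin{equation}
U_t=\re\zeta_t+\chi\theta_t+\sqrt\delta\,e_t,\qquad |e_t|\le C,\qquad |e_t|\le C\sigma e^{-c\delta t}+o(1).
\label{mean}
\end{equation}
Here $o(1)\to0$ when $\delta\to0$ and $t\to\infty$, uniformly in the drive and in $\psi$.

\noindent{\it Proof.} The function $\Phi_{s,t}$ has bounded imaginary part. It is therefore the Poisson integral of its boundary values, and these are square integrable against Cauchy densities. Also $\rho_t\le2^{t+1}P_{\zeta_t}$ by (\ref{expand}), so the integrals below converge.

The boundary value of $F_s$ coincides with the real map (\ref{driven}) for $u<1$, and differs from it by $(-1)^{s+1}i\pi$ for $u>1$. Telescoping gives the exact identity
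\begin{gather}
\int\Phi_{s,t}\,\rho_s\,du=\zeta_t^\sharp+\sum_{r=1}^sK_{r,t}\qquad(0\le s<t),\label{identity}\\
\zeta^\sharp_t=\int\Phi_{0,t}\,\rho_0\,du,\qquad
K_{r,t}=\int q_r(y)\big[\Phi_{r,t}(y)-\Phi_{r,t}(y+(-1)^ri\pi)\big]dy .\nonumber
\end{gather}

In the variable $\varphi$ we have $\Phi_{0,t}=\zeta_t+\sum_{j\ge1}c_je^{ij\varphi}$, with $|c_1|=2\theta_0|\Phi'_{0,t}(\zeta_0)|$. The Fourier coefficients of $\psi-1$ are at most $C\sigma|j|^{-4}$. Littlewood's inequality and Eq.~(\ref{fwd}) give
\begin{equation}
|\zeta_t^\sharp-\zeta_t|\le C\sigma\sqrt\delta\,e^{-c\delta t}.
\label{sharp}
\end{equation}
Moreover $|\im\zeta_t^\sharp|\ge\theta_t/2$, because $\psi\ge\frac12$ and $\im\Phi_{0,t}$ has constant sign.

Next, $K_{r,t}=J(0)-J(\pi)$, where $J(a)=\int q_r(y)\Phi_{r,t}(y+(-1)^ria)\,dy$. By (\ref{q}), the first three derivatives of $q_r$, and $q_r$ itself, are bounded by $C\|p_{r-1}\|_{C^3}e^{-|y|}$. Integration by parts and Eq.~(\ref{fwd}) give
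\[
|J^{(l)}(a)|\le C\|p_{r-1}\|_{C^3}(t-r)^{-7/5}a^{-3},\qquad 1\le l\le4,\quad 0<a\le\pi .
\]
Expand $J$ to third order about $a=\pi$. The remainder $\frac16\int_0^\pi a^3J^{(4)}(a)\,da$ converges, and so
\begin{equation}
|K_{r,t}|\le C\|p_{r-1}\|_{C^3}(t-r)^{-7/5}.
\label{kernel}
\end{equation}

We claim that $Q\le C\sqrt\delta$. Otherwise there is a sequence of admissible drives with $\delta\to0$ and $Q/\sqrt\delta\to\infty$. Let $t$ be a time at which $Q$ is attained, and set $p_s=0$ for $s<0$. By (\ref{branches}) and (\ref{LY}), along a subsequence the functions $p_{t-j}/Q$ converge in $C^3$ to a nonzero solution of Eq.~(\ref{critical}). By Lemma 2 this solution is $\lambda h$ with $\lambda>0$. In particular $t\to\infty$.

Let $q_*$ be obtained from $h$ through Eq.~(\ref{q}) with $\beta=0$, and let $\rho_*=\sum_{j\ge0}|(g^j)'|\,q_*\circ g^j$. Take the imaginary part of (\ref{identity}) with $s=t-m$ and divide by $Q$. Equations (\ref{rho}), (\ref{sharp}) and (\ref{kernel}), together with Fatou's lemma, give for each fixed $m$
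\begin{equation}
\lambda\int|\im\Phi_m|\,\rho_*\,dy\le Cm^{-2/5}.
\label{contra}
\end{equation}
However, this integral does not tend to zero. For $|y|\le r_0$, Eq.~(\ref{normal}) gives $|(g^{2j})'(y)|\ge(1-y^2)^j\ge\frac14$ when $j\le y^{-2}$. Hence $\rho_*(y)\ge c/y^2$ there. Now use the Poisson formula
\[
\frac{|\im\Phi_m(ia)|}{a}=\frac1\pi\int\frac{|\im\Phi_m(y)|}{y^2+a^2}\,dy .
\]
Since $|\Phi_m'(0)|=1$, the limit $a\to0$ gives $\int|\im\Phi_m|\,y^{-2}dy=\pi$. Taking $a=r_0/2$ shows that the contribution of $|y|>r_0$ vanishes as $m\to\infty$. The integral in (\ref{contra}) is thus bounded away from zero, and the claim is proved.

For $s=t-1$, the left side of (\ref{identity}) is $U_t+(-1)^ti\pi\int_0^1p_{t-1}\,dv$. The claim therefore gives $|e_t|\le C$. Finally, take any sequence of admissible drives with $\delta\to0$ and $t\to\infty$. We may assume that $t$ is even, since odd times differ by complex conjugation. Along a subsequence, $p_{t-j}/\sqrt\delta\to\lambda h$ for every $j$. By dominated convergence,
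\[
U_t+i\pi\lambda\sqrt\delta=\zeta_t^\sharp+\lambda K\sqrt\delta+o(\sqrt\delta).
\]
Here $K$ is the sum of the $K_{t-m,t}$ over $m\ge1$, evaluated with $\beta=0$ and $q=q_*$; it is an absolute constant. The imaginary part gives $\lambda\sqrt\delta\,(\pi-\im K)=\im\zeta_t^\sharp+o(\sqrt\delta)$, and in particular $\im K\ne\pi$. Eliminating $\lambda$ and using (\ref{sharp}), we obtain (\ref{mean}) with $\chi=\re K/(\pi-\im K)$. $\square$
\medskip

We now restore the self-consistency condition (\ref{self}). Put $Z_t=\zeta_t/\sqrt{6\delta}$ for even $t$. As long as $Z_t$ stays in a fixed compact subset of the upper half-plane, the drive is admissible for a suitable $M$.

To see this, suppose that it is admissible up to time $T$, and append the fictitious value $\beta_T=0$. Lemma 3, with $2M$ in place of $M$, gives $\int\ln|1-u|\,\rho_T\,du=O(\sqrt\delta)$. The true $U_{T+1}$ equals this integral plus the true $\beta_T$. Equation~(\ref{self}) then yields $\beta_T=\delta-2\epsilon+O(\delta^{3/2})$, which continues the induction.

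Expanding two steps of the complex orbit gives
\[
\zeta_{t+2}-\zeta_t=\beta_{t+1}-\beta_t+\beta_t\zeta_t+\zeta_t^3/6+O(\delta^2).
\]
Since $\zeta_{t+1}=-\zeta_t+O(\delta)$, Eqs.~(\ref{self}) and (\ref{mean}) give
\[
\beta_{t+1}-\beta_t=2\epsilon\re\zeta_t+\epsilon\sqrt\delta\,(e_{t+2}-e_{t+1})+O(\delta^2).
\]
The constant $\chi$ has dropped out. Therefore $Z_{t+2}-Z_t=\delta[V(Z_t)+e_t']$, where $e'_t$ obeys the same bounds as $e_t$. This is a perturbed Euler scheme, in the time $\tau=\delta t/2$, for
\begin{equation}
\frac{dZ}{d\tau}=V(Z)=(1-2\kappa)Z+2\kappa\re Z+Z^3 .
\label{ode}
\end{equation}

The dependence on the coupling can be read from this equation. With $X=(\re Z)^2$ and $Y=(\im Z)^2$, it is the Lotka--Volterra system
\[
\dot X=2X(1+X-3Y),\qquad \dot Y=2Y(1-2\kappa+3X-Y).
\]
For $\kappa>1/3$ there is one equilibrium $Z_*$ in the open first quadrant, at $X_*=(3\kappa-1)/4$, $Y_*=(\kappa+1)/4$. Its Jacobian has trace $\kappa-1$ and determinant $32X_*Y_*$. The function $\Lambda=2\kappa\ln(\kappa+X+Y)-X_*\ln X-Y_*\ln Y$ has compact sublevel sets in the open quadrant, and differentiation gives
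\begin{equation}
\dot\Lambda=-(1-\kappa)\,\frac{(X+Y-\kappa)^2}{X+Y+\kappa}.
\label{lyap}
\end{equation}
On the line $X+Y=\kappa$ we have $\dot X+\dot Y=2\kappa[2(X-Y)+1-\kappa]$, which vanishes only at $Z_*$. By LaSalle's principle, $Z_*$ is stable and attracts the whole quadrant when $1/3<\kappa<1$.

To prove (a), take a sublevel set of $\Lambda$ with $Z_0$ in its interior, and use a larger one to fix $M$. Choose a time $\tau_1$ in which the flow carries the first set into a small neighborhood of $Z_*$. By Gronwall's inequality, over each stretch of length $\tau_1$ the recursion follows the flow to within $C\sigma+o(1)$. The finitely many initial steps for which only $|e_t'|\le C$ is available contribute $O(\delta)$. For small $\sigma_0$ and $\delta$, the orbit thus never leaves the larger set and returns to the smaller one after each stretch. The drive is then admissible for all time.

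Since $\sigma e^{-c\delta t}\to0$, the same comparison over a longer stretch makes $|Z_t-Z_*|$ as small as desired for $t\ge\tau_0/\delta$ and $\delta<\delta_0$. Inserting $\re\zeta_t\simeq(-1)^t\sqrt{6\delta X_*}$ and $\theta_t\simeq\sqrt{6\delta Y_*}$ into (\ref{mean}) gives (\ref{main}).

For $0\le\kappa<1/3$, the equilibrium $i\sqrt{1-2\kappa}$ has eigenvalues $6\kappa-2$ and $4\kappa-2$, both negative. The same argument applies in a neighborhood of it. For $\kappa>1$, $Z_*$ is a repeller. There is then a fixed neighborhood of $Z_*$ that $Z_t$ leaves for every $Z_0\ne Z_*$, when $\sigma=0$ and $\delta$ is small enough. This proves (b).

It remains to relate Eq.~(\ref{limit}) to lattices of finite size. The logarithmic singularity could let a single site dominate its neighbors, and we exclude this with a relative entropy estimate, in the spirit of Ref.~\cite{Yau}. Constants may now depend on $\delta$, $\epsilon$ and $t$. Let $\bar x_t(i)$ be the independent solutions of Eq.~(\ref{limit}) with initial values $x_0(i)$. Let $\langle\cdot\rangle$ denote expectation averaged over sites.

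For $0<\eta<1$, define reference densities as follows, with $P(x)=1/[\pi(1+x^2)]$. Let $\mu_0$ be $1-\eta$ times the density of $x_0$, plus $\eta P$. Let $\tilde\mu_t$ be the image of $\mu_t$ under the map (\ref{limit}), and put $\mu_{t+1}=(1-\eta)\tilde\mu_t+\eta P$. Up to an affine change of variable, $\tilde\mu_t$ is $e^y[\mu_t(e^y)+\mu_t(-e^y)]$. Induction then shows that $\mu_t\le CP$ uniformly in $\eta$, that $x\mu_t'/\mu_t$ is bounded, and that $\ln\tilde\mu_t$ is Lipschitz.

Let $Nh_t$ be the relative entropy of the law of the lattice at time $t$ with respect to $\mu_t^{\otimes N}$. We prove by induction that, as $w\to0$,
\begin{equation}
\langle\min(1,|x_t-\bar x_t|)\rangle\to0,\qquad \limsup h_t\le-(t+1)\ln(1-\eta)\quad\mbox{for every }\eta .
\label{induct}
\end{equation}
Both statements hold at $t=0$. For $\phi=\frac12|f|\,{\bf 1}_{\{|f|>L\}}$, the entropy inequality gives $\langle\phi(x_t)\rangle\le h_t+\ln\int e^\phi\mu_t$. The last term vanishes as $L\to\infty$, uniformly in $\eta$, because $\int e^{|f|/2}P<\infty$. Letting $\eta\to0$ shows that $f(x_t)$ is asymptotically uniformly integrable. With the first part of (\ref{induct}), this gives $\langle|f(x_t)-f(\bar x_t)|\rangle\to0$.

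The sum $\sum_jW_{ij}f(\bar x_t(j))$ has mean $S_{t+1}$ and variance $O(w)$. Hence, writing $x^\sharp=(1-\epsilon)f(x_t)+\epsilon S_{t+1}$,
\[
\langle|x_{t+1}-x^\sharp|\rangle\to0,\qquad \langle|x_{t+1}-\bar x_{t+1}|\rangle\to0 .
\]
Since $N\ge1/w$, this also gives (c) at time $t+1$.

The relative entropy of the vector $x^\sharp$ with respect to $\tilde\mu_t^{\otimes N}$ is at most $Nh_t$. The vector $x_{t+1}$ is an affine image of $x^\sharp$, with matrix $1+\epsilon W/(1-\epsilon)$. The logarithm of its determinant is $O(Nw)$, because ${\rm tr}\,W=0$, ${\rm tr}\,W^2\le Nw$ and $\epsilon<1/2$. As $\ln\tilde\mu_t$ is Lipschitz, passing from $x^\sharp$ to $x_{t+1}$ changes the relative entropy by $o(N)$. Replacing $\tilde\mu_t$ by $\mu_{t+1}$ adds at most $-N\ln(1-\eta)$. This closes the induction and completes the proof of the theorem.

In the state (\ref{main}), the temporal variance of the mean field is $\frac32(3\epsilon-\delta)+o(\delta)$ in the infinite system. This is the saturation that Ref.~\cite{Cosenza} uses to characterize nontrivial collective behavior. The sites are not synchronized and do not cycle between bands, since $\rho_t$ is positive on the whole line. By Eq.~(\ref{expand}), nearby sites separate in angle at an exponential rate of at least $(\epsilon+\delta)/8+o(\delta)$.

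Rigorous transitions have previously been obtained for lattices designed to imitate Toom's automaton \cite{Gielis,BK} and for uniformly expanding or hyperbolic maps with mean-field feedback \cite{BKZ,BL}. For weakly coupled intermittent maps of Pomeau--Manneville type, Ref.~\cite{BKor} proves convergence to a unique stationary state. Following a Cauchy density through its pole is a known device for dynamics that preserve the Cauchy family \cite{Letac,OA,Goto}, and holomorphic self-maps of the half-plane also appear in Ref.~\cite{BKZ}. The logarithmic map does not preserve this family. Lemma 3, which combines the pole with a renewal equation for operators \cite{Sarig}, shows that the pole nevertheless governs the mean field for all time.

The theorem has two limitations. It is asymptotic in $1+b$, with no explicit $\delta_0$, and it gives period two up to an error that is small compared with the amplitude. It also takes $w\to0$ before $t\to\infty$. For rings of finite range it therefore gives a duration that diverges with the range, and it does not decide whether the oscillation on the nearest-neighbor ring of Ref.~\cite{Cosenza} is permanent. Within these limits, it establishes the mechanism proposed there: an unstable fixed point of a chaotic map without bands sustains a collective period two, and the coupling needed tends to zero with the instability of that point.

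\end{document}
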